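# Quasiconformal distortion of Hausdorff measures without weighted estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tolsa's theorem on the distortion of Hausdorff measures by planar quasiconformal maps. Beyond textbook facts about these maps, it uses the isoperimetric inequality, Harnack's inequality and a cover with the fewest discs. It assumes neither Astala's area distortion theorem nor the Lacey–Sawyer–Uriarte-Tuero theorem. As in the original proof, its constant depends on the dimension. A second, independent argument removes that dependence.

## 1. Introduction

Let $H^s$ denote Hausdorff measure, defined by the sums $\sum(\operatorname{diam}A_i)^s$. Fix $0<t<2$ and $K>1$; the case $K=1$ is trivial. Put
$$s=\frac{2t}{2K-Kt+t},\qquad \theta=\frac{t}{sK},\qquad k=\frac{K-1}{K+1},\qquad p=\frac{2K}{K-1}.$$
Then $1/K<\theta<1$ and $1-\theta=t/p$.

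**Theorem 1** (Tolsa [T]). *Let $\phi:\mathbb C\to\mathbb C$ be $K$-quasiconformal, and let $E$ be a compact subset of a disc $B$. Then*
$$\frac{H^t(E)}{(\operatorname{diam}B)^t}\le C\left(\frac{H^s(\phi(E))}{(\operatorname{diam}\phi(B))^s}\right)^{\theta}.$$

### Previous work

Astala [A] found the sharp distortion of area and dimension. Lacey, Sawyer and Uriarte-Tuero [LSU] proved Theorem 1 for Hausdorff contents, after [ACMOU] had treated $t=1$. The only proof for measures that I know is that of [T], published in [ACTUV]. It has the following parts:

1. contents for gauge functions that depend on the point, and their behaviour under quasiconformal maps;
2. weighted $L^2$ bounds for the Beurling transform;
3. a Neumann series estimate for maps of small dilatation, and a factorization into such maps;
4. a distortion estimate for maps that are conformal on the covering sets;
5. a generalized Frostman lemma and the density theorem for Hausdorff measures.

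Volberg [V] shortened the weighted estimate of [LSU], leaving the rest of the scheme in place.

### What is new

Section 3 proves Theorem 1 without parts 1, 2, 3 and 5. What is needed from part 4 is proved in a few lines. There are two observations.

* **An average estimate suffices.** In a packed family of discs, those carrying half of the weight see a bounded logarithmic area of the others. The isoperimetric inequality controls these discs for every $K$. We remove them and repeat.
* **Measures are no harder than contents.** We use the gauge $r^s+Lr^\sigma$ with $s<\sigma<2$. The estimates do not depend on $L$, and letting $L\to\infty$ forces the covering discs to be small.

The constant in Theorem 1 is written $C(K)$ in [T], but the proof there expressly lets constants depend on $t$ too. Section 3 likewise gives $C(K,t)$. Section 4 proves the statement with $C=C(K)$ by a separate argument. I have not found a proof of this uniformity in the literature. A reader who wants only what is proved in [T] can stop after Section 3.

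## 2. Standard facts and normalization

We write $D(z,r)$ for an open disc, $\mathbb D=D(0,1)$, $aD$ for a concentric dilate, and $|A|$ for area. A quasiconformal map is *principal* if it is conformal near $\infty$ and equals $z+O(1/z)$ there. We call it *normalized* if moreover its Beltrami coefficient vanishes outside $\mathbb D$. We use the following facts [AIM, Chapters 2, 3 and 5].

**(F1)** Every compactly supported $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a unique principal map $f^\mu$, which is $K$-quasiconformal if $\|\mu\|_\infty\le k$. The value $f^{\mu_0+\lambda\mu_1}(z)$ is continuous in $(\lambda,z)$ and holomorphic in $\lambda$. If quasiconformal maps $f_1,f_2$ have the same coefficient on an open set $U$, then $f_1\circ f_2^{-1}$ is conformal on $f_2(U)$.

**(F2)** A $K$-quasiconformal map $f$ of $\mathbb C$ has a $K$-quasiconformal inverse and satisfies $|f(A)|=\int_AJ_f$. It is quasisymmetric: $|z-x|\le a|y-x|$ implies $|f(z)-f(x)|\le C(K,a)|f(y)-f(x)|$. In particular, $(\operatorname{diam}f(6D))^2\le C(K)|f(D)|$ for every disc $D$.

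**(F3)** The classical area theorem: $|f(\mathbb D)|\le\pi$ for normalized $f$.

As usual, it is enough to prove the following.

**Theorem 2.** *If $f=f^\mu$ is normalized and $K$-quasiconformal, and $F\subset\frac12\overline{\mathbb D}$ is compact, then $H^t(f(F))\le C\,H^s(F)^\theta$.*

*Proof that Theorem 2 implies Theorem 1.* After composing with similarities, we may assume that $\operatorname{diam}B=1$, $0\in\phi(B)$ and $\operatorname{diam}\phi(B)=\frac12$. Put $F=\phi(E)$ and $\psi=\phi^{-1}$. Quasisymmetry gives $\operatorname{diam}\psi(\mathbb D)\le C(K)$.

Let $f$ be the normalized map with the same coefficient as $\psi$ on $\mathbb D$. Then $G=\psi\circ f^{-1}$ is conformal on $f(\mathbb D)$. Since
$$\frac1{2\pi i}\oint_{|z|=1}\frac{f(z)-f(0)}{z^2}\,dz=1,$$
we have $\operatorname{diam}f(\mathbb D)\ge1$. By quasisymmetry, $f(F)$ is therefore at distance at least $c(K)>0$ from $\partial f(\mathbb D)$. Cauchy's estimate shows that $G$ is $C(K)$-Lipschitz on $f(F)$. As $E=G(f(F))$, we get $H^t(E)\le C(K)H^t(f(F))$, and Theorem 2 applies. ∎

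From now on $f$ and $F$ are as in Theorem 2. We may assume $H^s(F)<\infty$, and we fix $m>H^s(F)$. The goal is $H^t(f(F))\le Cm^\theta$.

For any $\sigma>s$ and $L\ge0$, the set $F$ has a finite cover by discs whose radii satisfy
$$\sum_i\,(r_i^s+Lr_i^\sigma)<m.\tag{1}$$
Indeed, take $H^s(F)<m'<m$. By compactness there are finite covers by arbitrarily small discs with $\sum r_i^s<m'$, and (1) holds once the discs are small enough.

Following [LSU], we call a finite family of discs $B_i$ of radii $r_i$ **$\omega$-packed** if
$$\sum_{B_i\subset D(z,\rho)}\omega(r_i)\le\omega(\rho)\qquad\text{for every disc }D(z,\rho).$$
Subfamilies of an $\omega$-packed family are $\omega$-packed.

## 3. The short proof

Given an open set $\Omega\subset\mathbb D$, factor
$$f=g\circ h,\qquad h=f^{\mu\chi_\Omega}.\tag{2}$$
By (F1), $g$ is conformal on $h(\Omega)$. We need one known estimate for each factor, and we prove both.

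The first is Morrey's isoperimetric argument [M]. The integral in it is the logarithmic area familiar from the Teichmüller–Wittich–Belinskii theorem.

**Lemma 3.** *For every disc $D=D(z,r)$,*
$$|h(D)|\le|D|\exp\left(\frac{K-1}{\pi}\int_{\Omega\setminus D}\frac{dA(\zeta)}{|\zeta-z|^2}\right).$$

*Proof.* Let $A(\rho)=|h(D(z,\rho))|$, and let $\ell(\rho)$ be the length of $\Omega\cap\partial D(z,\rho)$. Almost everywhere, $\|Dh\|^2\le(1+(K-1)\chi_\Omega)J_h$. For almost every $\rho$, the isoperimetric and Cauchy–Schwarz inequalities give
$$4\pi A(\rho)\le\Big(\int_{\partial D(z,\rho)}\|Dh\|\Big)^2\le\big(2\pi\rho+(K-1)\ell(\rho)\big)A'(\rho).$$
Since $1/(1+x)\ge1-x$ for $x\ge0$, it follows that
$$\frac{d}{d\rho}\log\frac{A(\rho)}{\pi\rho^2}\ge-\frac{K-1}{\pi}\,\frac{\ell(\rho)}{\rho^2}.$$
Integrate from $r$ to $\infty$, noting that $A(\rho)/(\pi\rho^2)\to1$ because $h$ is principal. ∎

The second is due to Astala and Nesi [AN]. The proof follows Astala [A] and Eremenko–Hamilton [EH].

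**Lemma 4.** $\displaystyle\int_{h(\Omega)}|g'|^p\le\pi$.

*Proof.* For $|\lambda|<1$, let $f_\lambda$ be the normalized map with coefficient $\mu$ on $\Omega$ and $\lambda\mu/k$ off $\Omega$. Then $g_\lambda=f_\lambda\circ h^{-1}$ is conformal on $h(\Omega)$, with $g_0=\mathrm{id}$ and $g_k=g$. The function $g_\lambda'(z)$ is holomorphic in $(\lambda,z)$ and has no zeros. By (F3),
$$\int_{h(\Omega)}|g_\lambda'|^2=|f_\lambda(\Omega)|\le\pi.$$

Take a compact set $X\subset h(\Omega)$ of positive area. Put $I=\int_X|g'|^p$ and $w=|g'|^p/I$. The function
$$u(\lambda)=\int_Xw\log\frac{\pi w}{|g_\lambda'|^2}$$
is harmonic in $\mathbb D$, and it is nonnegative by Jensen's inequality. Harnack's inequality gives $u(k)\ge u(0)/K$. Since $(1-1/K)p=2$,
$$0\le u(k)-\frac{u(0)}K=\Big(1-\frac1K\Big)\log\frac\pi I.$$
Thus $I\le\pi$. Let $X$ exhaust $h(\Omega)$. ∎

Now put $\sigma=(s+2)/2$ and $\omega(r)=r^s+Lr^\sigma$, where $L\ge0$. Then $\omega(ar)\le a^\sigma\omega(r)$ for $a\ge1$.

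**Proposition 5.** *Let $B_i=D(z_i,r_i)\subset\mathbb D$ be a finite, disjoint, $\omega$-packed family, and let $W=\sum\omega(r_i)$. Then*
$$\sum_i(\operatorname{diam}f(3B_i))^t\le C(K,t)\,W^\theta,$$
*with a constant independent of $L$.*

*Proof.* **Step 1: half of the weight is good.** Put
$$T_i=\sum_{j\ne i}\frac{r_j^2}{|z_i-z_j|^2}.$$
For $i\ne j$ we have $|z_i-z_j|\ge r_i+r_j$. So $2^nr_j\le|z_i-z_j|<2^{n+1}r_j$ for some $n\ge0$, and then $B_i\subset D(z_j,2^{n+2}r_j)$. Summing first over $i$ and using the packing condition, we get
$$\sum_i\omega(r_i)T_i\le\sum_j\sum_{n\ge0}4^{-n}\omega(2^{n+2}r_j)\le cW,\qquad c=\frac{16}{1-2^{\sigma-2}}.$$
Call $i$ *good* if $T_i\le2c$. The other indices have total weight $\sum\omega(r_i)\le W/2$.

**Step 2: the good discs.** Let $D_i=\frac12B_i$, and use (2) with $\Omega=\bigcup_iD_i$. If $\zeta\in D_j$ and $j\ne i$, then $|\zeta-z_i|\ge\frac12|z_i-z_j|$. Hence
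$$\int_{\Omega\setminus D_i}\frac{dA(\zeta)}{|\zeta-z_i|^2}\le\pi T_i.$$
By Lemma 3, $|h(D_i)|\le Cr_i^2$ for good $i$.

Put $I_i=\int_{h(D_i)}|g'|^p$, so that $\sum I_i\le\pi$ by Lemma 4. By (F2) and Hölder's inequality,
$$(\operatorname{diam}f(3B_i))^2\le C|f(D_i)|=C\int_{h(D_i)}|g'|^2\le C\,I_i^{2/p}\,|h(D_i)|^{1/K}.$$
Raise this to the power $t/2$, and recall that $t/p=1-\theta$ and $t/K=s\theta$. Hölder's inequality for sums gives
$$\sum_{i\text{ good}}(\operatorname{diam}f(3B_i))^t\le C\sum_iI_i^{1-\theta}(r_i^s)^\theta\le CW^\theta.$$

**Step 3: repeat.** The remaining discs form a disjoint $\omega$-packed family of weight at most $W/2$. Apply Steps 1 and 2 to that family, with its own $T_i$, $\Omega$, $g$ and $h$, and continue until no discs remain. The total is at most $C\sum_{n\ge0}(2^{-n}W)^\theta\le C'W^\theta$. ∎

The dyadic sum in Step 1 also occurs in the weighted estimates of [ACTUV] and [V]. An iteration over subsets of half the weight occurs in that of [LSU]. Here both are applied directly to the distortion of discs.

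**Proof of Theorem 2 with $C=C(K,t)$.** Among the finite covers of $F$ by discs satisfying (1), choose one with the fewest discs.

This cover is $\omega$-packed. Since $\omega$ is increasing, a disc $D(z,\rho)$ violating the condition would contain at least two discs of the cover. Replacing all the discs it contains by $D(z,\rho)$ would lower both the number of discs and the sum in (1).

Every disc of the cover meets $F$ and has radius at most $(m/L)^{1/\sigma}$. For large $L$, all of them therefore lie in $\mathbb D$. By Vitali's covering lemma, there is a disjoint subfamily $\{B_i\}$ with $F\subset\bigcup3B_i$. Proposition 5 gives
$$\sum_i(\operatorname{diam}f(3B_i))^t\le C(K,t)\,m^\theta.$$
The sets $f(3B_i)$ cover $f(F)$, and their diameters tend to $0$ uniformly as $L\to\infty$. Hence $H^t(f(F))\le C(K,t)m^\theta$. Let $m\downarrow H^s(F)$. ∎

## 4. A constant independent of $t$

The constant $c$ in Step 1 blows up as $t\to2$. We now prove Theorem 2 with an absolute constant, which gives Theorem 1 with $C=C(K)$. This section does not use Section 3, and in it $C$ denotes absolute constants.

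As Gehring and Reich [GR] did for area, we join the identity to $f$ by a flow and control its velocity by an $L\log L$ inequality.

### 4.1. A linear inequality

Let $\mathcal M$ be the centred Hardy–Littlewood maximal operator over discs, and let $S$ be the Beurling transform. Recall from [AIM, Chapter 4] that $S$ is an isometry of $L^2$, that $S\bar\partial=\partial$, and that for a disc $D$ with centre $z$,
$$S\Big(\frac{\chi_D}{|D|}\Big)(\zeta)=-\frac{\chi_{\mathbb C\setminus D}(\zeta)}{\pi(\zeta-z)^2}.\tag{3}$$
We also use the solvability of the classical obstacle problem [KS, Chapter IV].

**(F4)** For a bounded measurable real function $V$ on a disc $U$, there is a nonnegative $u\in W^{2,2}(U)\cap C(\overline U)$, vanishing on $\partial U$, such that $\Delta u\le V$ a.e., with equality a.e. on $\{u>0\}$.

Combining an obstacle problem with an $L^2$ isometry is an idea of Ouyang, Spector and Stockdale [OSS]. The construction is partial balayage [GS], and its comparison with the maximal function goes back to Sakai's work on Hele-Shaw flow.

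**Lemma 6.** *Let $w\ge0$ be bounded and compactly supported, with $\int w=1$. If $|X|\le\pi$, then*
$$\int_X|Sw|\le\pi+\int w\log^+(36\,\mathcal Mw).$$

*Proof.* Fix a disc $U$ containing the closed $1$-neighbourhood of $\operatorname{supp}w$. For $\Lambda\ge1$, let $u_\Lambda$ be given by (F4) with $V=\Lambda-w$. Put $\Omega_\Lambda=\{u_\Lambda>0\}$.

*Comparison.* If $\tilde u\ge0$ is continuous and $w+\Delta\tilde u\le\Lambda$ as distributions, then $u_\Lambda\le\tilde u$. Indeed, $u_\Lambda-\tilde u$ is subharmonic in $\Omega_\Lambda$ and nonpositive on its boundary. In particular, $\Omega_\Lambda$ decreases as $\Lambda$ increases.

The kernel $P(z)=\frac1{4\pi}(|z|^2-1-\log|z|^2)\chi_{\mathbb D}(z)$ is nonnegative, and $\Delta P=\chi_{\mathbb D}/\pi-\delta_0$. We compare $u_\Lambda$ with the continuous functions
$$\tilde u(z)=\int P\Big(\frac{z-y}{\varrho(y)}\Big)w(y)\,dA(y),$$
which satisfy
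$$(w+\Delta\tilde u)(z)=\int_{|z-y|<\varrho(y)}\frac{w(y)}{\pi\varrho(y)^2}\,dA(y).\tag{4}$$

First take $\varrho=1$. Then (4) is at most $1/\pi$, so $u_\Lambda$ vanishes near $\partial U$. We extend it by zero.

Next fix $x$ and take $\varrho(y)=|y-x|/2$, so that $\tilde u(x)=0$. On the domain of integration in (4) we have $\frac23|z-x|<|y-x|<2|z-x|$, so (4) is at most $36\,\mathcal Mw(x)$. Hence $x\notin\Omega_\Lambda$ when $\Lambda\ge36\,\mathcal Mw(x)$. The function $N(x)=\sup(\{1\}\cup\{\Lambda:x\in\Omega_\Lambda\})$ therefore satisfies
$$N\le\max(1,36\,\mathcal Mw),\qquad\{N>\Lambda\}\subset\Omega_\Lambda\subset\{N\ge\Lambda\}.$$

*The $L^2$ estimate.* Put $w_\Lambda=w+\Delta u_\Lambda$, which equals $\Lambda$ on $\Omega_\Lambda$. The second derivatives of $u_\Lambda$ vanish a.e. off $\Omega_\Lambda$, and $S\Delta u_\Lambda=4\partial^2u_\Lambda$. So a.e. off $\Omega_\Lambda$ we have $w=w_\Lambda\le\Lambda$ and $Sw=Sw_\Lambda$. Since $\int\Delta u_\Lambda=0$, we also have $\Lambda|\Omega_\Lambda|=\int_{\Omega_\Lambda}w$. Consequently
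$$|\{N>\Lambda\}|\le\frac1\Lambda\int_{\{N\ge\Lambda\}}w,\qquad
\int_{\{N<\Lambda\}}|Sw|^2\le\int w_\Lambda^2\le\Lambda\int_{\{N\ge\Lambda\}}w+\int_{\{w\le\Lambda\}}w^2.$$
Integrate over $\Lambda>1$, the first inequality against $d\Lambda$ and the second against $d\Lambda/\Lambda^2$. This gives
$$\int_XN\le\pi+\int w\log N,\qquad\int\frac{|Sw|^2}{N}\le1+\int w\log N.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.2. The flow

For $0\le\tau\le\log K$, let $f_\tau$ be the normalized map with coefficient $\mu_\tau=\tanh(\tau/2)\,\mu/k$. Thus $f_0=\mathrm{id}$ and $f_{\log K}=f$.

Fix $\tau<\log K$. By the chain rule, the principal map $f_{\tau+\varepsilon}\circ f_\tau^{-1}$ has coefficient $\varepsilon b+O(\varepsilon^2)$ in $L^\infty$, vanishing outside $f_\tau(\mathbb D)$, where
$$|b\circ f_\tau|=\frac{|\partial_\tau\mu_\tau|}{1-|\mu_\tau|^2}\le\frac12.$$
The standard first variation formula for principal maps [AIM, Chapter 5] gives, locally uniformly,
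$$f_{\tau+\varepsilon}\circ f_\tau^{-1}(z)=z+\varepsilon v(z)+o(\varepsilon),\qquad v(z)=\frac1\pi\int\frac{b(\zeta)}{z-\zeta}\,dA(\zeta).$$

Let $B$ be a disc of radius $r$, and put $D=\frac14B$ and $a(B)=\int b\,S(\chi_D/|D|)$. Taking the centre of $B$ as origin, we get from (3)
$$v(z)-v(0)-a(B)z=\frac1\pi\int b(\zeta)\Big[\frac1{z-\zeta}+\frac1\zeta+\frac z{\zeta^2}\chi_{\mathbb C\setminus D}(\zeta)\Big]dA(\zeta).$$
Off $D$ the bracket equals $z^2/(\zeta^2(z-\zeta))$, so its $L^1$ norm over $\mathbb C$ is at most $Cr$ for $|z|\le r$. Hence, as $\varepsilon\downarrow0$, the set $f_{\tau+\varepsilon}\circ f_\tau^{-1}(\overline B)$ lies in a disc of radius
$$r\big(1+\varepsilon(\operatorname{Re}a(B)+C)\big)+o(\varepsilon).\tag{5}$$

### 4.3. A moving gauge

Let $\Gamma>0$ be an absolute constant, to be chosen below. Take $\delta>0$ with $e^\Gamma\delta^{1/K}\le1$. Starting from
$$q_1(0)=s,\qquad q_2(0)=\min(2s,2),\qquad\alpha_1(0)=m^{1/s},\qquad\alpha_2(0)=\delta,$$
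define, for $j=1,2$,
$$\frac1{q_j(\tau)}=\frac{e^{-\tau}}{q_j(0)}+\frac{1-e^{-\tau}}2,\qquad\log\alpha_j(\tau)=e^{-\tau}\log\alpha_j(0)+(1-e^{-\tau})\Gamma.$$
Then $q_1<q_2\le\min(2q_1,2)$ and $\alpha_2\le e^\Gamma\delta^{1/K}$ throughout, and $q_1(\log K)=t$. Put
$$e_j=(r/\alpha_j)^{q_j},\qquad\omega_\tau(r)=e_1+e_2,\qquad\kappa_\tau(r)=r\,\partial_r\omega_\tau=q_1e_1+q_2e_2.$$
Thus $q_1\omega_\tau\le\kappa_\tau\le2q_1\omega_\tau$. Differentiation gives $\partial_\tau e_j=-q_je_j\big(\frac12\log(e_j/r^2)+\Gamma\big)$. Using $e_j\log(\omega_\tau/e_j)\le\omega_\tau-e_j$, we obtain
$$\partial_\tau\omega_\tau\le-\kappa_\tau\Big(\frac12\log\frac{\omega_\tau}{r^2}+\Gamma-1\Big).\tag{6}$$

### 4.4. Proof of Theorem 2 with an absolute constant

By (1), we can cover $F$ by finitely many closed discs whose radii satisfy $\sum\omega_0(r)<1$. Partition these discs into groups, with unions $A_i$. Define
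$$\Phi(\tau)=\min\sum_i\omega_\tau\big(\operatorname{rad}f_\tau(A_i)\big),$$
where the minimum is over all partitions and $\operatorname{rad}$ is the radius of the smallest enclosing closed disc. The function $\Phi$ is continuous, and $\Phi(0)<1$.

We claim that $\Phi(\log K)\le1$. Suppose not, and let $\tau$ be the last time with $\Phi(\tau)=1$. Take a minimizing partition at time $\tau$, with enclosing discs $\overline{B_i}$, where $B_i=D(z_i,r_i)$. The family $\{B_i\}$ is $\omega_\tau$-packed, since otherwise merging groups would lower the sum. In particular, no $B_i$ contains another. Put
$$\omega_i=\omega_\tau(r_i),\quad\kappa_i=\kappa_\tau(r_i),\quad\gamma_i=\frac{\kappa_i}{\sum_j\kappa_j},\quad D_i=\tfrac14B_i,\quad w=\sum_i\gamma_i\frac{\chi_{D_i}}{|D_i|}.$$
Since $\sum\omega_i=1$, we have $\gamma_i\le2\omega_i$ and $r_i\le\alpha_2\le1$. The latter gives $\omega_i\ge r_i^2$.

We first check that
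$$\mathcal Mw\le C\omega_i/r_i^2\quad\text{on }D_i.\tag{7}$$
Let $x\in D_i$, and suppose $D_j$ meets $D(x,\rho)$. As no disc contains another,
$$|r_i-r_j|\le|z_i-z_j|\le\rho+\tfrac14(r_i+r_j),$$
and so $\frac15(3r_i-4\rho)\le r_j\le\frac13(5r_i+4\rho)$. All such $B_j$ lie in $D(x,3(\rho+r_i))$. By packing, their weights $\gamma_j$ sum to at most $18(1+\rho/r_i)^2\omega_i$. If $\rho\ge r_i/2$, this bounds the mean of $w$ over $D(x,\rho)$ by $C\omega_i/r_i^2$. If $\rho<r_i/2$, then every such $r_j$ is at least $r_i/5$, so $w\le C\omega_i/r_i^2$ on $D(x,\rho)$. This proves (7).

By (F3), Lemma 6 applies with $X=f_\tau(\mathbb D)$. Together with (7), it gives
$$\sum_i\gamma_i\operatorname{Re}a(B_i)=\operatorname{Re}\int b\,Sw\le\frac12\sum_i\gamma_i\log\frac{\omega_i}{r_i^2}+C.$$
Use the same partition at time $\tau+\varepsilon$. By (5), (6) and the last inequality,
$$\limsup_{\varepsilon\downarrow0}\frac{\Phi(\tau+\varepsilon)-\Phi(\tau)}\varepsilon\le\sum_i\kappa_i\Big(\operatorname{Re}a(B_i)-\frac12\log\frac{\omega_i}{r_i^2}+C-\Gamma\Big)\le(C_0-\Gamma)\sum_i\kappa_i,$$
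where $C_0$ is absolute and independent of $\Gamma$. Choose $\Gamma=C_0+1$. Then $\Phi<1$ just after $\tau$, contradicting the choice of $\tau$. This proves the claim.

Hence $f(F)$ is covered by closed discs with
$$r_i\le\alpha_2(\log K)\le e^\Gamma\delta^{1/K},\qquad\sum_ir_i^t\le\alpha_1(\log K)^t\le e^{t\Gamma}m^\theta.$$
Let $\delta\to0$ and then $m\downarrow H^s(F)$. We obtain
$$H^t(f(F))\le4e^{2\Gamma}\,H^s(F)^\theta.$$
By Section 2, Theorem 1 holds with $C=C(K)$. ∎

## References

[A] K. Astala, *Area distortion of quasiconformal mappings*, Acta Math. 173 (1994), 37–60.

[ACMOU] K. Astala, A. Clop, J. Mateu, J. Orobitg, I. Uriarte-Tuero, *Distortion of Hausdorff measures and improved Painlevé removability for quasiregular mappings*, Duke Math. J. 141 (2008), 539–571.

[ACTUV] K. Astala, A. Clop, X. Tolsa, I. Uriarte-Tuero, J. Verdera, *Quasiconformal distortion of Riesz capacities and Hausdorff measures in the plane*, Amer. J. Math. 135 (2013), 17–52; arXiv:1002.1038.

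[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[AN] K. Astala, V. Nesi, *Composites and quasiconformal mappings: new optimal bounds in two dimensions*, Calc. Var. Partial Differential Equations 18 (2003), 335–355.

[EH] A. Eremenko, D. H. Hamilton, *On the area distortion by quasiconformal mappings*, Proc. Amer. Math. Soc. 123 (1995), 2793–2797.

[GR] F. W. Gehring, E. Reich, *Area distortion under quasiconformal mappings*, Ann. Acad. Sci. Fenn. Ser. A I 388 (1966).

[GS] B. Gustafsson, M. Sakai, *Properties of some balayage operators, with applications to quadrature domains and moving boundary problems*, Nonlinear Anal. 22 (1994), 1221–1245.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[LSU] M. T. Lacey, E. T. Sawyer, I. Uriarte-Tuero, *Astala's conjecture on distortion of Hausdorff measures under quasiconformal maps in the plane*, Acta Math. 204 (2010), 273–292.

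[M] C. B. Morrey, *On the solutions of quasi-linear elliptic partial differential equations*, Trans. Amer. Math. Soc. 43 (1938), 126–166.

[OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[T] X. Tolsa, *Quasiconformal distortion of Hausdorff measures*, arXiv:0907.4933.

[V] A. Volberg, *Astala's conjecture from the point of view of singular integrals on metric spaces*, arXiv:1112.6148.
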